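\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Fourth-order superintegrable systems separating in polar coordinates:
a short derivation and a correction of the list of standard confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all real confining potentials in the Euclidean plane that separate in
polar coordinates and possess a \emph{standard} integral of order four. Classical and
quantum systems are treated together, and every step can be done by hand. The result
corrects the two theorems of Escobar-Ruiz, L\'opez Vieyra, Winternitz and
Yurdu\c{s}en. Their classical oscillator statement is confirmed. The integrals they
attribute to the Coulomb-type potentials do not exist. Their quantum oscillator
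potentials have the stated integrals, but are special Tremblay-Turbiner-Winternitz
(TTW) potentials. Quantum potentials outside the TTW class do occur, and form three
families missing from their list.
\end{abstract}

\keywords{Superintegrability, polar coordinates, ad-conditions}
\maketitle

\section{INTRODUCTION}

This article gives a short proof of the classification of confining potentials in
$E_2$ that separate in polar coordinates and have a standard fourth-order integral of
motion. The problem was treated by Escobar-Ruiz, L\'opez Vieyra, Winternitz and
Yurdu\c{s}en\cite{ELWY}, whose answer consists of a classical and a quantum theorem.
Parts of both theorems are false, so they cannot be proved as printed. We prove
corrected versions under the same hypotheses, including both necessity and sufficiency.

A system in the plane is superintegrable when it has two independent integrals besides
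the Hamiltonian; see the review\cite{MPW}. For systems separating in polar coordinates,
earlier work covers third-order integrals\cite{TW}, exotic fourth-order
integrals\cite{ELW} and general features of integrals of any order\cite{EWY}. A recent
preprint\cite{Rev} considers one particular fourth-order leading term. We know of no
treatment of the full standard problem other than Ref.~\onlinecite{ELWY}.

The Hamiltonian and the integral responsible for separation are
\begin{equation}
H=\frac12(p_x^2+p_y^2)+R(r)+\frac{S(\theta)}{r^2}\ ,\qquad X=p_\theta^2+2S(\theta)\ .
\end{equation}
The functions $R$, $S$ and the coefficients of all operators are smooth in some sector
of an annulus, and $R$, $S$ are real. We assume neither periodicity nor analyticity.
The momenta are $-i\hbar$ times derivatives, and $\hbar=0$ stands for classical
mechanics. A constant in $R$ is irrelevant, and a multiple of $r^{-2}$ can be moved
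into $S$. The potential is called \emph{confining} if $R$ does not consist of these two
terms alone. With
\begin{equation}
S_k(\theta)=\frac{\alpha}{\cos^2k\theta}+\frac{\beta}{\sin^2k\theta}\ ,
\end{equation}
the TTW potential\cite{TTW} of index $k$ is $br^2+S_k/r^2$, and the Post-Winternitz
(PW) potential\cite{PW} of index $k$ is $a/r+S_{k/2}/r^2$.

The leading term of a fourth-order integral $Y$ is a real quartic form in $p_x$, $p_y$
and $L_z=p_\theta$. Subtracting a polynomial in $H$ and $X$ removes its rotationally
invariant part. Put $p_x+ip_y=|\mathbf p|e^{i\psi}$. In the notation of
Ref.~\onlinecite{ELWY} the leading term is then
\begin{equation}\label{lead}
|\mathbf p|^4\phi(\psi)+L_z|\mathbf p|^3\chi(\psi)+\text{terms divisible by }L_z^2\ ,
\end{equation}
where
\begin{align*}
\phi&=B_1\cos2\psi+B_2\sin2\psi+D_1\cos4\psi+D_2\sin4\psi\ ,\\
\chi&=2\,(A_3\cos\psi+A_4\sin\psi+C_1\sin3\psi+C_2\cos3\psi)\ .
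\end{align*}
The integral and the potential are called \emph{standard} if $(\phi,\chi)\neq(0,0)$.

Our results are Theorems 1 and 2 of Section~\ref{Concl}. They compare with the two
theorems of Ref.~\onlinecite{ELWY} as follows.
\begin{enumerate}
\item The classical statement on the TTW potential with $k=2$ is correct.
\item The Coulomb parts of both theorems are false. For $R=a/r\neq0$, no choice of $S$
admits a fourth-order integral with $(C_1,C_2)\neq(0,0)$. This includes the PW
potential with $k=3$.
\item The quantum oscillator potentials have the integrals claimed for them, but they
are not new. They are TTW potentials with $k=1$.
\item Potentials proportional to $\hbar^2$ that are not of TTW type do exist, as
claimed. They are not the ones listed.
\end{enumerate}

The derivation in Ref.~\onlinecite{ELWY} starts from six partial differential equations
with thirteen coefficient functions. It relies on earlier work for the radial part, and
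ends with algebraic systems obtained from Fourier modes of order up to 18. Here the
determining equations become one ordinary differential equation in $1/r$. The angular
part is found from two Laurent coefficients at each of at most four poles.

Several ingredients are borrowed. Treating $H$ as a parameter in a symmetry operator is
the idea of the canonical form of Kalnins, Kress and Miller\cite{KKM,BMM}. Our angular
equation is an ad-condition of the kind introduced by Duistermaat and Gr\"unbaum and by
Reach\cite{DG,Reach,CG}, and its factors are the ladder relations used by Marquette and
Parr\cite{MP}. The substitution $S=T'$, which integrates its linear part, is from
Ref.~\onlinecite{ELWY}. The conditions at the poles are instances of the locus
conditions\cite{CFV,BC} and of a restriction found by Taniguchi\cite{Tan}. The
invariant spaces of series in Section~\ref{Suff} follow an idea of
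Chalykh\cite{Cha,BC}. No result of these papers is assumed in the proof.

\section{DETERMINING EQUATIONS FOR A FOURTH-ORDER INTEGRAL}

\subsection{Commutator $[H,\,Y]$}

Write $p=p_\theta$ and $E=2H$. After conjugation by $r^{1/2}$ we have
\[
E=p_r^2+U\ ,\qquad U=2R+r^{-2}\big(X-\tfrac14\hbar^2\big)\ .
\]
Division by $E$ puts any differential operator in the unique form
\begin{equation}\label{Yform}
Y=G+F\,p_r+\tfrac{i\hbar}{2}F_r\ .
\end{equation}
Here $F$ and $G$ are polynomials in $E$, whose coefficients are $r$-dependent
differential operators in $\theta$. Powers of $E$ always stand at the far right of a
term, so $E$ can be handled as a scalar. On operators in $\theta$ define the commuting
maps
\begin{equation}
\delta\Phi=\frac{i}{2\hbar}[X,\Phi]\ ,\qquad
\sigma\Phi=\frac12(X\Phi+\Phi X)\ ,\qquad
P_k=\delta^2+k^2\sigma-\tfrac14\hbar^2k^4\ .
\end{equation}
We use $p_r^2=E-U$ together with
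\begin{gather*}
[E,\Phi]=-2i\hbar\,(\Phi_r\,p_r+r^{-2}\delta\Phi)-\hbar^2\Phi_{rr}\ ,\\
[E,p_r]=i\hbar\,U_r\ ,\qquad \Phi X=(\sigma+i\hbar\delta)\Phi\ .
\end{gather*}
This gives $\frac{i}{2\hbar}[E,Y]={\cal A}\,p_r-\frac{i\hbar}{2}{\cal A}_r+{\cal C}$,
with
\[
{\cal A}=G_r+r^{-2}\delta F\ ,\qquad
{\cal C}=r^{-2}\delta G+(E-U)F_r-\tfrac12U_rF+\tfrac14\hbar^2F_{rrr}\ ,
\]
where $X$ is replaced by $\sigma$ in $U$. Put $u=1/r$ and $\cD=u\partial_u+1$, so that
$\cD u^l=(l+1)u^l$. Then $Y$ is an integral if and only if
\begin{equation}\label{det}
G_u=\delta F\ ,\qquad
\delta G=(E-2R)F_u-R_uF-u\cD\big(\sigma-\tfrac14\hbar^2\cD^2\big)F\ .
\end{equation}
Eliminating $G$, we obtain the basic equation
\begin{equation}\label{master}
(P_\cD+\cR)F=E\,F_{uu}\ ,\qquad \cR F:=(2RF_u+R_uF)_u\ .
\end{equation}
Here $P_\cD$ is $P_k$ with $\cD$ in place of $k$. We shall often use the rule
\begin{equation}\label{rule}
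\cR\,u^l=(2l+n)(l+n-1)\,u^{l+n-2}\qquad\text{when } R=u^n\ .
\end{equation}

We identify operators in $\theta$ with their Weyl symbols, which are polynomials in
$p$. In the degrees needed below (at most four for $\delta$ and three for $\sigma$),
Moyal's product formula reads
\[
\delta\Phi=p\,\Phi_\theta-S'\Phi_p+\tfrac{\hbar^2}{24}S'''\Phi_{ppp}\ ,\qquad
\sigma\Phi=(p^2+2S)\Phi-\tfrac{\hbar^2}{4}(\Phi_{\theta\theta}+S''\Phi_{pp})\ .
\]
At $\hbar=0$ these formulas and (\ref{det}) express the vanishing of the Poisson
bracket of $H$ and $Y$, so the classical case is included. For functions $f$, $g$ of
$\theta$ we find
\begin{align}\label{Pk}
P_k(fp^3+gp)={}&(f''+k^2f)\big(p^5-\tfrac14\hbar^2k^2p^3\big)\nonumber\\
&+\big(g''+k^2g-3S''f-7S'f'+2k^2Sf\big)\,p^3\nonumber\\
&+\big(-S''g-3S'g'+2k^2Sg+6S'^2f\big)\,p\nonumber\\
&+\tfrac14\hbar^2\big(S^{(4)}f+5S'''f'-6k^2S''f-k^2(g''+k^2g)\big)\,p\ .
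\end{align}
We denote by $\cH_k$ the real span of $\cos k\theta$ and $\sin k\theta$.

Now let $Y$ be of order four. The equations (\ref{det}) are real, $\delta$ reverses
parity in $p$, and $\sigma$ preserves it. Without changing the leading term of $Y$, we
may therefore take $F$ real and odd in $p$:
\[
F=EK+J\ ,\qquad J=f\,p^3+g\,p\ ,
\]
with $K$ proportional to $p$. The three powers of $E$ in (\ref{master}) give
\begin{equation}\label{three}
K_{uu}=0\ ,\qquad J_{uu}=(P_\cD+\cR)K\ ,\qquad (P_\cD+\cR)J=0\ .
\end{equation}
Hence $K=K_0+uK_1$ with $K_j=M_j(\theta)\,p$. The coefficient of $p_r^3p$ in $Y$ is
$M_0+uM_1$. Since $\psi=\theta+up/p_r+O(p^2)$, comparison with (\ref{lead}) shows that
\[
M_0=\chi(\theta)\in\cH_1+\cH_3\ ,\qquad M_1=\phi'(\theta)\in\cH_2+\cH_4\ .
\]
Thus $Y$ is standard precisely when $K\neq0$, which we assume from now on. Put
$v=\int R\,du$, $w_0=R$ and $w_1=\cD v=uR+v$. Then $\partial_u^2w_j=\cR u^j$, and the
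second equation in (\ref{three}) integrates to
\begin{equation}\label{J}
J=w_0K_0+w_1K_1+\Gamma_0+u\Gamma_1+\tfrac12u^2P_1K_0+\tfrac16u^3P_2K_1\ ,
\end{equation}
with $\Gamma_0$, $\Gamma_1$ independent of $u$. Only the last equation in
(\ref{three}) remains.

\subsection{Linear compatibility condition and the radial part}\label{Rad}

We show that a standard confining potential has $R=a/r$ or $R=br^2$. This is an
analogue of Bertrand's theorem and of its classical extension\cite{OP}.

Let $j=1$ if $M_1\neq0$, and $j=0$ otherwise. The sign $\equiv$ will mean equality up
to a polynomial in $u$ of degree at most $j+2$, with coefficients that may depend on
$\theta$. By (\ref{J}), $f\equiv0$ and $g\equiv M_0w_0+M_1w_1$. By (\ref{Pk}), the
coefficients of $p^5$, $p^3$ and $p$ in $(P_\cD+\cR)J=0$ give
\begin{gather}
f_{\theta\theta}+\cD^2f=0\ ,\qquad g_{\theta\theta}+\cD^2g+\cR f\equiv0\ ,\label{lin}\\
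\cR g\equiv(S''+3S'\partial_\theta-2S\cD^2)g
+\tfrac14\hbar^2\cD^2(\partial_\theta^2+\cD^2)g\ .\label{nonlin}
\end{gather}
The first equation says that the coefficient of $u^{k-1}$ in $f$ lies in $\cH_k$.
Choose a mode $e^{ik\theta}$, $k>0$, that occurs in $M_j$. Its coefficient in the
second equation gives
\begin{equation}\label{ode}
(\cD^2-k^2)w_j+\kappa\,\cR u^{k-1}\equiv0
\end{equation}
with a constant $\kappa$. From (\ref{J}), $\kappa=-4$ if $k=3$ and $\kappa=-2$ if
$k=4$. We first deduce that, apart from the terms $1$ and $u^2$,
\begin{equation}\label{Rlist}
R=c_6u^{-6}+c_4u^{-4}+b\,u^{-2}+c\log u+a\,u\ .
\end{equation}

If $\kappa=0$ or $k\geq3$, then (\ref{ode}) is an Euler equation. For $k=1,2,3,4$ it
reads
\begin{align*}
(\cD^2-1)R&\equiv0\ ,& \cD(\cD^2-4)v&\equiv0\ ,\\
(\cD+1)(\cD+3)R&\equiv0\ ,& \cD(\cD+2)(\cD+4)v&\equiv0\ ,
\end{align*}
respectively. Each of these implies (\ref{Rlist}).

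Otherwise $k=j+1$ and $\kappa\neq0$, and $w=w_j$ satisfies
\begin{equation}\label{wode}
(u^2+\kappa)w_{uu}+3uw_u+(1-k^2)w\equiv0\ .
\end{equation}
We continue analytically in $u$. At a root $u_0$ of $u^2+\kappa$ the exponents are $0$
and $-\frac12$, and there is a holomorphic particular solution. Suppose that some
branch of $w$ is singular at $u_0$. Then $R$ behaves like $(u-u_0)^{-1/2}$, and
$g\sim(M_0+u_0M_1)R$. The factor $M_0+u_0M_1$ is not identically zero, because $M_0$
and $M_1$ contain different modes. If $\hbar\neq0$, the term $\cD^4g$ in (\ref{nonlin})
has a singularity $(u-u_0)^{-9/2}$ that no other term can cancel. If $\hbar=0$, the
same is true of the singularity $(u-u_0)^{-3}$ of $\cR g$. So $w$ is entire. Infinity
is a regular singular point, so $w$ is a polynomial, and by (\ref{wode}) its degree is
at most $j+2$. This again gives (\ref{Rlist}).

Now remove the terms $1$ and $u^2$ from $R$, as explained in the Introduction, and
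insert (\ref{Rlist}) into (\ref{nonlin}). Suppose that $g$ contains a negative power of
$u$. Then so does $R$. Let $u^l$ and $u^n$ be the lowest powers in $g$ and $R$. By
(\ref{rule}), $\cR g$ contains $u^{l+n-2}$, which is absent from the right side of
(\ref{nonlin}). Hence $g$ has no negative powers, and by (\ref{nonlin}) neither has
$\cR g$. The contribution of $u^n$ to $w_1$ is $\frac{n+2}{n+1}u^{n+1}$, so
\[
c_6=c_4=0\ ,\qquad bM_0=0\ ,\qquad
g=c\,(M_0+2uM_1)\log u+g_0+g_1u+g_2u^2+g_3u^3\ .
\]
If $b=0$, the logarithmic terms of $\cR g$ with negative powers are
$c^2(8uM_1-3M_0)u^{-2}\log u$. Thus $c=0$. If $b\neq0$, then $M_0=0$ and $\cR g$ begins
with $6bg_0u^{-4}-8bcM_1u^{-3}$, so $g_0=c=0$. The next term is then $-2bg_2u^{-2}$,
and (\ref{J}) gives $g_2=\frac32aM_1$, so $a=0$. We have proved that
\begin{equation}\label{Rfinal}
R=\frac ar\ ,\qquad\text{or}\qquad R=b\,r^2\ \text{ with }\ K_0=0\ .
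\end{equation}

\section{ANGULAR PART $S(\theta)$}\label{Ang}

\subsection{General form of the angular part}

Both radial parts will lead to an equation $P_mP_n(Mp)=0$, with $M\neq0$ real and
$(m,n)=(4,2)$ or $(3,1)$. Put $S=T'$ and $z=e^{i\theta}$. We need two facts.

\medskip
\noindent{\bf (A)} \emph{$P_k(Mp)=0$ if and only if, after a rotation,
$M\propto\sin k\theta$ and $S=S_{k/2}$.}

By (\ref{Pk}) the equation means that $M\in\cH_k$ and $S''M+3S'M'=2k^2SM$. Given the
first condition, the second reads $(\partial_\theta^3+k^2\partial_\theta)(MT)=0$. For
$M=\sin k\theta$ this says that $T$ is a combination of $1$, $\tan\frac{k\theta}2$ and
$\cot\frac{k\theta}2$.

\medskip
\noindent{\bf (B)} \emph{The coefficients of $p^5$ and $p^3$ in $P_mP_n(Mp)$ vanish if
and only if}
\begin{equation}\label{MT}
M\in\cH_m+\cH_n\ ,\qquad MT\in\cH_m+\cH_n+\cH_0\ .
\end{equation}
\emph{If $P_mP_n(Mp)=0$, then $S$ is a rational function of $z$ vanishing at $z=0$ and
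$z=\infty$. If in addition $M\in\cH_n$, then $P_n(Mp)=0$.}

Indeed, $P_n(Mp)=fp^3+gp$ with
\begin{equation}\label{fg}
f=M''+n^2M\ ,\qquad g=-S''M-3S'M'+2n^2SM-\tfrac14\hbar^2n^2f\ .
\end{equation}
Apply (\ref{Pk}) with $k=m$. The coefficient of $p^5$ is
$(\partial_\theta^2+m^2)(\partial_\theta^2+n^2)M$. When it vanishes, Leibniz' rule
shows that the coefficient of $p^3$ is
$-\partial_\theta(\partial_\theta^2+m^2)(\partial_\theta^2+n^2)(MT)$. This proves
(\ref{MT}).

If $M\notin\cH_n$, then $T$ is finite at $z=0,\infty$, and so $S$ vanishes there. If
$M\in\cH_n$, then $f=0$ and $P_m(gp)=0$. Were $g\neq0$, (A) would give $g\in\cH_m$ and
$S\to0$ as $z\to\infty$. This contradicts (\ref{fg}), by which $g=o(z^n)$. So $g=0$,
and (A) applies with $k=n$.

\subsection{Conditions at the poles}

In the rest of this section $(m,n)=(4,2)$, and $M=\phi'\neq0$ with
$\phi\in\cH_2+\cH_4$. Angles may be complex and are counted modulo $\pi$. We prove the
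following criterion.

\medskip
\noindent{\bf (C)} \emph{$P_4P_2(Mp)=0$ if and only if}
\begin{equation}\label{Ssum}
S=\sum_i\frac{c_i}{\sin^2(\theta-\theta_i)}\ ,
\end{equation}
\emph{where the $\theta_i$ are distinct, $c_i\neq0$, and for each $i$}
\begin{itemize}
\item[(a)] $M(\theta_i)=0$;
\item[(b)] \emph{$c_i=\hbar^2$, or $M$ is odd about $\theta_i$};
\item[(c)] $\sum_{l\neq i}c_l\cos(\theta_i-\theta_l)/\sin^3(\theta_i-\theta_l)=0$.
\end{itemize}

When (\ref{MT}) holds, (\ref{Pk}) and (\ref{fg}) give $P_4P_2(Mp)=\cN p$, where
$f=M''+4M\in\cH_4$ and
\begin{align}\label{N}
\cN={}&M(S''^2+3S'S''')+15M'S'S''+15M''S'^2-40S(S''M+3S'M')+256S^2M\nonumber\\
&+\tfrac14\hbar^2\big(S^{(4)}f+5S'''f'-140S''f-100S'f'+384Sf\big)\ .
\end{align}
The vanishing of the $p^3$ coefficient has been used to eliminate $g''+16g$.

We begin with necessity. For $M\in\cH_2$ it follows from (A) and (B). Otherwise $M$ has
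four zeros, counted with multiplicity, and by (\ref{MT}) every pole $\theta_i$ of $S$
is one of them. Put $t=\theta-\theta_i$, and let $M\sim t^j$ and $S'\sim t^{-s}$. Since
$M$ solves a fourth-order linear equation, $j\leq3$, and so $3\leq s\leq j+2\leq5$. If
$s>3$, the first three terms of (\ref{N}) are the most singular. They give
$t^{j-2s-2}$ times a nonzero multiple of
\[
4s^2+3s+15j(j-1-s)\ .
\]
This cannot vanish, because $4s^2+3s$ equals $76$ or $115$ and is not divisible by
$15$. So $T$ has only simple poles. It is also finite at $z=0,\infty$, and partial
fractions give (\ref{Ssum}) with (a).

Next expand
\[
S=c_it^{-2}+s_0+s_1t+\dots\ ,\qquad M=\mu_1t+\mu_2t^2+\dots\ .
\]
We have $\mu_4=-\frac53\mu_2$, and the even part of $f$ is $2\mu_2\cos4t$. Substitution
in (\ref{N}) gives
\begin{equation}\label{Laurent}
\cN=-60\,c_i(c_i-\hbar^2)\,\mu_2\,(t^{-6}+t^{-4})+18\,c_i\,\mu_1s_1\,t^{-4}+O(t^{-3})\ .
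\end{equation}
If $c_i\neq\hbar^2$, then $\mu_2=0$. Both components of $M$ then vanish at $\theta_i$,
so $\theta_i$ is real and $M$ is odd about it. This is (b).

Condition (c) says that $s_1=0$, and it follows from (\ref{Laurent}) at every simple
zero of $M$. There is at most one multiple zero. Otherwise $M$ would be a multiple of
$\sin^2(\theta-\theta_1)\sin^2(\theta-\theta_2)$, with $\theta_1,\theta_2$ real or
conjugate, and its mean value would not be zero. The left sides of (c), multiplied by
$c_i$, add up to zero by antisymmetry. Hence (c) holds at the remaining pole as well.

\subsection{Solution of the conditions}\label{Sol}

\noindent{\bf Case I. Some $c_i\neq\hbar^2$.}

Rotate this pole to $\theta=0$. By (b), $M$ is a multiple of $\sin2\theta$ or of
$\sin2\theta\,(\cos2\theta-\xi)$ with $\xi$ real. If $S$ has no poles other than $0$
and $\pi/2$, then $S=S_1$. Otherwise $\xi\neq\pm1$, and the other poles are among
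$\pm\theta_0$, where $\cos2\theta_0=\xi$. Condition (c) at $0$ says that they have the
same coefficient $c$. Thus
\begin{equation}\label{SX}
S=\frac{\alpha}{\cos^2\theta}+\frac{\beta}{\sin^2\theta}
+\frac{4c\,(1-\xi\cos2\theta)}{(\cos2\theta-\xi)^2}\ .
\end{equation}
Condition (c) at $0$ and $\pi/2$ now holds by symmetry, and at $\pm\theta_0$ it reads
\begin{equation}\label{SXc}
2\beta(1+\xi)^2-2\alpha(1-\xi)^2+c\,\xi=0\ .
\end{equation}
If $\xi=0$, then $\alpha=\beta$ and $S$ has the form $S_2$. If $\xi\neq0$, then $M$ is
not odd about $\theta_0$, and (b) gives $c=\hbar^2$. In all these cases $S$ is even
about the pole from which we started.

\medskip
\noindent{\bf Case II. All $c_i=\hbar^2$.}

Let $d\leq4$ be the number of poles. For $d\leq2$, (c) gives $S=S_1$ after a rotation.
For $d=3,4$ write $S=-\hbar^2(\log W)''$, where $W$ is a real multiple of
$\prod_i\sin(\theta-\theta_i)$, chosen real. Then $W=W_d+W_e$ with $e=d-2$ and
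$W_k\in\cH_k$. For $d=4$ this holds because $W\propto M$. The coefficient of $t^3$ in
$\log(W/t)$ shows that (c) is the vanishing of
\[
W^{(4)}W'^2-2W'W''W'''+W''^3
\]
at the zeros of $W$. At such a zero,
\begin{gather*}
W^{(4)}=-(d^2+e^2)W''\ ,\qquad W''=(d^2-e^2)W_e=-(d^2-e^2)W_d\ ,\\
-2W'W'''-(d^2+e^2)W'^2=(d^2-e^2)(W_d'^2-W_e'^2)\ .
\end{gather*}
The expression therefore equals
\[
(d^2-e^2)^2\,\big(d^2\rho_d^2-e^2\rho_e^2\big)\,W_e\ ,
\]
where the amplitude $\rho_k$ of $W_k$ is given by $k^2\rho_k^2=W_k'^2+k^2W_k^2$. A
nonzero $W_e$ has only $e<d$ zeros. So (c) holds if and only if $W_e=0$ or
$d\rho_d=e\rho_e$.

The first alternative gives nothing further. Indeed, $W=\sin4\theta$ yields $S_2$, and
$W=\sin3\theta$ yields (\ref{SX}) and (\ref{SXc}) with $\alpha=0$, $\beta=c=\hbar^2$,
$\xi=-\frac12$. Up to rotation and scale, the second alternative gives
\begin{align}
W&=\sin3\theta-3\sin(\theta+\eta)\ , & M&=W\cos(\theta+\eta)\ ,\label{W3}\\
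W&=\sin4\theta-2\sin(2\theta+\eta)\ , & M&=W\ .\label{W4}
\end{align}
The factor $\cos(\theta+\eta)$ is fixed by the requirement that $M$ have mean zero.

\subsection{Sufficiency of the conditions}\label{Suff}

Assume (\ref{Ssum}) and (a)--(c), and let $\hbar\neq0$. By (a), the function
$T=-\sum c_i\cot(\theta-\theta_i)$ satisfies (\ref{MT}). We must show that $\cN=0$.

The symbol $Z=P_4P_2\phi$ is even in $p$, and its $p^4$ coefficient
$(\partial_\theta^2+16)(\partial_\theta^2+4)\phi$ vanishes. So $Z=\zeta_2X+\zeta$ at
the level of symbols, for two functions $\zeta_2$ and $\zeta$. Since $\delta\phi=Mp$,
we have $\delta Z=\cN p$. Hence $\zeta_2$ is constant and $\zeta'=\cN$. The function
$\zeta$ is rational in $z$ and regular away from the $\theta_i$. As an operator it is a
noncommutative polynomial in $X$ and $\phi$.

At each $\theta_i$ there is a space $Q$ of formal series in $t$ that both $X$ and
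$\phi$ preserve.
\begin{itemize}
\item If $c_i=\hbar^2$, let $Q$ consist of the series in $t^{-1}\mathbb C[[t]]$ without
constant term. It is preserved by $\phi$ because $\phi'(\theta_i)=0$. It is preserved
by $X$ because $s_1=0$ and $-\partial_t^2+2t^{-2}$ annihilates $t^{-1}$ and $t^2$.
\item If $c_i\neq\hbar^2$, then $\phi$ and $S$ are even in $t$, by (b) and Case I. Let
$Q=t^\lambda\,\mathbb C[[t^2]]$, where $\hbar^2\lambda(\lambda-1)=2c_i$.
\end{itemize}
Multiplication by $\zeta$ preserves $Q$, so $\zeta$ has no pole at $\theta_i$. Thus
$\zeta$ is a trigonometric polynomial.

As $z\to\infty$ we have $S=O(z^{-2})$ and $M=O(z^4)$. The first line of (\ref{N}) is
therefore bounded. In the second line, the only growing term is a multiple of
\[
(16-160+560-800+384)\,z^2=0\ .
\]
The same holds as $z\to0$. So the trigonometric polynomial $\zeta'$ is bounded in the
complex plane. It follows that $\zeta$ is constant and $\cN=0$.

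If $\hbar=0$, then $M$ is odd about every pole. The same pair $(S,M)$ then satisfies
(a)--(c) for every $\hbar$, and we let $\hbar\to0$ in (\ref{N}). This completes the
proof of (C).

\section{CONFINING POTENTIALS}

\subsection*{Deformed Coulomb Potential}

Let $R=au$ with $a\neq0$. By (\ref{J}), $J=J_0+J_1u+J_2u^2+J_3u^3$, where
\[
2J_2=P_1K_0+3aK_1\ ,\qquad 6J_3=P_2K_1\ .
\]
By (\ref{rule}), the last equation in (\ref{three}) becomes
\begin{equation}\label{chain}
P_1J_0=-3aJ_1\ ,\qquad P_2J_1=-10aJ_2\ ,\qquad P_3J_2=-21aJ_3\ ,\qquad P_4J_3=0\ .
\end{equation}
If $K_1\neq0$, then $P_4P_2K_1=0$. If $K_1=0$, then $P_3P_1K_0=0$ with $K_0\neq0$. In
both cases (B) shows that $S$ is rational in $z$ and $S=O(z^{-1})$ at infinity.

Write $J_l=f_lp^3+g_lp$. By (\ref{lin}), $f_l\in\cH_{l+1}$. The $p^3$ coefficient of
the first equation in (\ref{chain}) is
\[
g_0''+g_0=-3af_1+3S''f_0+7S'f_0'-2Sf_0\ .
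\]
The right side is rational in $z$ and is $O(z^2)$. Continue $g_0$ analytically to
$\theta\to-i\infty$. There it equals a convergent series in $z^2,z,1,z^{-1},\dots$ plus
multiples of $\theta z^{\pm1}$. So $J_0$ and all its $\theta$-derivatives are $O(z^2)$.
Because $a\neq0$, (\ref{chain}) passes this bound on to $J_1$, $J_2$ and $J_3$.

No nonzero element of $\cH_3$ or $\cH_4$ is $O(z^2)$. Hence $f_2=f_3=0$. The last two
equations in (\ref{chain}) now give $g_3\in\cH_4$, so $g_3=0$, and then $g_2\in\cH_3$,
so $g_2=0$. Thus $P_2K_1=0$ and $P_1K_0=-3aK_1$. By (\ref{Pk}),
\[
M_1\in\cH_2\ ,\qquad M_0\in\cH_1\ ,\qquad 3aM_1=S''M_0+3S'M_0'-2SM_0=O(1)\ .
\]
Therefore $M_1=0$ and $P_1K_0=0$. So $\phi=0$ and $C_1=C_2=0$, and by (A) we have
$S=S_{1/2}$ after a rotation.

Conversely, for $S=S_{1/2}$ the pair $F=p\sin\theta$, $G=u\,\delta F+a\cos\theta$
solves (\ref{det}). This is a second-order integral of Runge-Lenz type. Its product
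with $H$ is a standard fourth-order integral.

The obstruction to $(C_1,C_2)\neq(0,0)$ can be seen already in the classical Kepler
problem. For $S=0$, $\hbar=0$ and $K=pe^{3i\theta}$, the third-harmonic parts of
(\ref{chain}) give
\[
J_2=-4p^3e^{3i\theta}\ ,\qquad J_1=-8ap\,e^{3i\theta}\ ,\qquad
J_0=-3a^2p^{-1}e^{3i\theta}\ .
\]
The last expression is not a polynomial unless $a=0$. For $a=0$ the PW potential with
$k=3$ does have the integral described in Ref.~\onlinecite{ELWY}. It is given by
$F=EK+\frac12u^2P_1K$ and $G=Eu\,\delta K+\frac16u^3\delta P_1K$, with
$K=p\sin3\theta$.

\subsection*{Deformed Harmonic Oscillator Potential}

Let $R=bu^{-2}$ with $b\neq0$. By (\ref{Rfinal}), $K_0=0$, and we may take $w_1=0$.
Thus $J=\Gamma_0+u\Gamma_1+\frac16u^3P_2K_1$. Since $\cR u^l=2b(l-1)(l-3)u^{l-4}$, the
last equation in (\ref{three}) splits into
\begin{equation}\label{osc}
\Gamma_0=0\ ,\qquad P_2\Gamma_1=0\ ,\qquad P_4P_2(\phi'p)=0\ .
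\end{equation}
So $S$ and $M=\phi'$ satisfy (C).

Conversely, suppose that they satisfy (C), and put
\begin{equation}\label{explicit}
\begin{aligned}
F&=Eu\,\delta\phi+\tfrac16u^3\,\delta P_2\phi\ ,\\
G&=E^2\phi+\tfrac12Eu^2\,\delta^2\phi+\tfrac1{24}u^4\,\delta^2P_2\phi
-\tfrac23b\,P_2\phi\ .
\end{aligned}
\end{equation}
The first equation in (\ref{det}) clearly holds. The two sides of the second differ by
$\frac1{24}u^4P_4P_2\,\delta\phi=0$. So (\ref{Yform}) is an integral, and so is its
Hermitian part. To find the leading term, put $p_r=|\mathbf p|\cos(\psi-\theta)$ and
$up=|\mathbf p|\sin(\psi-\theta)$. For $\phi=e^{2i\theta}$ and $\phi=e^{4i\theta}$ the
multiple-angle formulas then give $|\mathbf p|^4\phi(\psi)$, and the general case
follows by linearity.

It remains to show that this leading term is the only one when $\hbar=0$, $S=S_2$ and
$\alpha\beta\neq0$. There are four poles, so (a) forces $\phi\propto\cos4\theta$. Write
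$\Gamma_1=fp^3+gp$ and apply (\ref{Pk}) to $P_2\Gamma_1=0$. The coefficient of $p^5$
gives $f\in\cH_2$. Near a pole, that of $p^3$ gives
$g=3c_if(\theta_i)t^{-2}+O(t^{-1})$. That of $p$ then begins with
$-30c_i^2f(\theta_i)t^{-6}$. So $f$ has four zeros, and $f=0$. The leading part of $F$
is therefore as in (\ref{explicit}). By (\ref{det}) it determines the leading part of
$G$ up to a polynomial in $E$ and $p^2$.

\section{CONCLUSIONS}\label{Concl}

Sections~\ref{Rad} and~\ref{Sol} determine the radial and angular parts, and the
preceding section supplies the integrals. Together they prove the following two
theorems. Potentials are listed up to a rotation and an additive constant, all
parameters are real, and $a,b\neq0$.

\medskip
\noindent{\bf Theorem 1.} \emph{A classical confining potential separating in polar
coordinates has a standard fourth-order integral if and only if it is one of}
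\begin{align}
V&=b\,r^2+\frac1{r^2}\Big[\frac{\alpha}{\cos^22\theta}+\frac{\beta}{\sin^22\theta}\Big]\ ,
\label{V1}\\
V&=b\,r^2+\frac1{r^2}\Big[\frac{\alpha}{\cos^2\theta}+\frac{\beta}{\sin^2\theta}\Big]\ ,
\label{V2}\\
V&=\frac ar+\frac1{r^2}\Big[\frac{\alpha}{\cos^2\frac\theta2}
+\frac{\beta}{\sin^2\frac\theta2}\Big]\ .\label{V3}
\end{align}
\emph{The potentials (\ref{V2}) and (\ref{V3}) are already second-order
superintegrable, and (\ref{V1}) reduces to (\ref{V2}) when $\alpha\beta=0$. For
(\ref{V1}) with $\alpha\beta\neq0$, the leading term of the integral is proportional to}
\[
p_x^4+p_y^4-6\,p_x^2\,p_y^2\ ,
\]
\emph{up to rotationally invariant terms, whatever the value of $b$.}

\medskip
\noindent{\bf Theorem 2.} \emph{A quantum confining potential separating in polar
coordinates has a standard fourth-order integral if and only if it is one of
(\ref{V1})--(\ref{V3}), or is $V=br^2+S(\theta)/r^2$ with one of}
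\begin{align}
S&=\frac{\alpha}{\cos^2\theta}+\frac{\beta}{\sin^2\theta}
+\frac{4\hbar^2(1-\xi\cos2\theta)}{(\cos2\theta-\xi)^2}\ ,\label{Q1}\\
S&=-\hbar^2\,\partial_\theta^2\log\big[\sin3\theta-3\sin(\theta+\eta)\big]\ ,\label{Q2}\\
S&=-\hbar^2\,\partial_\theta^2\log\big[\sin4\theta-2\sin(2\theta+\eta)\big]\ .\label{Q3}
\end{align}
\emph{In (\ref{Q1}), $\xi\neq0,\pm1$ and
$2\alpha(1-\xi)^2-2\beta(1+\xi)^2=\hbar^2\xi$. In (\ref{Q2}) and (\ref{Q3}), $\eta$ is
any value for which the bracket has simple zeros.}

\emph{For the Coulomb-type potential (\ref{V3}), every fourth-order integral has
$\phi=0$ and $C_1=C_2=0$. For the oscillator-type potentials, $\chi=0$, and a nonzero
$\phi$ occurs if and only if $M=\phi'$ satisfies conditions (a) and (b) of (C). The
integral is then given by (\ref{Yform}) and (\ref{explicit}), with leading term
$|\mathbf p|^4\phi(\psi)$. For (\ref{Q1}) one may take
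$M=\sin2\theta\,(\cos2\theta-\xi)$, and for (\ref{Q2}) and (\ref{Q3}) the functions $M$
in (\ref{W3}) and (\ref{W4}).}

\medskip
The angular parts (\ref{Q2}) and (\ref{Q3}) are proportional to $\hbar^2$. They are not
of TTW or PW type, since the poles of $S_k$ are real and equally spaced, whereas each
bracket contains two different harmonics. The same argument applies to (\ref{Q1}) for
generic parameters. The oscillator potentials presented as new in
Ref.~\onlinecite{ELWY} are special cases of (\ref{V2}), as shown in the Appendix. The
Coulomb-type ones are given there by formulas requiring $C_2\neq0$, which Theorem 2
excludes.

The three quantum families are known from other constructions. The potential (\ref{Q1})
is the exceptional Jacobi potential of Post, Tsujimoto and Vinet\cite{PTV}. Marquette,
Post and Ritter\cite{MPR} found that it has a fourth-order integral of exotic type. The
functions (\ref{Q2}) and (\ref{Q3}) belong to the family of Berest and
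Lutsenko\cite{BL}. Berest and Chalykh\cite{BC} proved superintegrability for planar
locus configurations with an oscillator term. What is added here is the completeness of
the list at order four, with one explicit formula for the integrals. We have not
classified exotic or non-confining potentials, which lie outside the two theorems of
Ref.~\onlinecite{ELWY}.

\section*{Appendix}

We identify the oscillator potentials in Theorem 2 of Ref.~\onlinecite{ELWY}. This
comparison is not used in the proofs above. Put $\hbar=1$, $B_1=0$ and
\[
M_I=-\tfrac12\phi'=-B_2\cos2\theta+2D_1\sin4\theta-2D_2\cos4\theta\ .
\]
For each real zero $\theta_\ell$ of $M_I$, the function
$S=1/\sin^2(\theta-\theta_\ell)$ satisfies (a)--(c). Hence it admits an integral with
leading term $|\mathbf p|^4\phi(\psi)$, which is the leading term stated there. Define
\begin{gather*}
y_1=D_1\cos2\theta_\ell+D_2\sin2\theta_\ell\ ,\qquad
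y_2=D_1\sin2\theta_\ell-D_2\cos2\theta_\ell\ ,\\
\Delta=D_1^2+D_2^2\ ,\qquad q=-4y_1-B_2D_2/D_1\ .
\end{gather*}
For the primitive $T=D_2/D_1-\cot(\theta-\theta_\ell)$ of $S$ we find
\begin{equation}\label{app}
M_IT=(2\Delta-B_2y_2-4y_1^2)+q\cos2\theta+(4y_2-B_2)\sin2\theta
-\frac{2\Delta}{D_1}\cos4\theta\ .
\end{equation}
The equation $M_I(\theta_\ell)=0$ reads
\[
4D_1^3\,q\,y_2=D_1^2D_2\,q^2+B_2D_1(D_1^2+2D_2^2)\,q+D_2\Delta\,(B_2^2-8D_1^2)\ .
\]
Inserting this in $y_1^2+y_2^2=\Delta$ gives exactly the quartic equation for $q$ in
Ref.~\onlinecite{ELWY}. Modulo that quartic, the four coefficients in (\ref{app}) are
the printed $s_1,\dots,s_4$, and $s_5=0$. Here we read the missing sign in their $s_1$
as a minus. We also follow the labelling in their formula for $S_I$; their formula for
$T_I$ interchanges sines and cosines.

The four roots of the quartic thus label the four zeros of $M_I$. With $\hbar$
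restored, the potentials are
\[
V=b\,r^2+\frac{\hbar^2}{r^2\sin^2(\theta-\theta_\ell)}\ .
\]
Up to rotation, this is (\ref{V2}) with $\alpha=0$ and $\beta=\hbar^2$.

\end{document}
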